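# A short proof of compactness for Dirac–Einstein pairs in dimensions three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the compactness theorem of Maalaoui and Martino for the Dirac–Einstein system. One rescaling argument replaces both their ε-regularity theory and their analysis of the bubbles at infinity. The proof also shows that the parallel spinors on the bubbles are nonzero, and that in dimension three the hypothesis on $\Delta R$ can be dropped.

## 1. The theorem

Let $M$ be a closed connected spin manifold of dimension $n\in\{3,4\}$, and fix $\lambda,D,c,K>0$. Write $\mathcal D$ for the Dirac operator, $\langle\cdot,\cdot\rangle$ for the real inner product on spinors, and $\Delta=\operatorname{tr}\nabla^2$. The critical points of
$$E(g,\psi)=\int_M \big(R+\langle \mathcal D\psi,\psi\rangle-\lambda|\psi|^2\big)\,dv_g$$
are the smooth solutions of the system [KF]
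$$\mathrm{Ric}-\tfrac12Rg=T^{g,\psi},\qquad \mathcal D\psi=\lambda\psi, \tag{1}$$
where $T^{g,\psi}(V,W)=-\frac14\langle V\cdot\nabla_W\psi+W\cdot\nabla_V\psi,\psi\rangle$. Let $\mathcal E=\mathcal E(D,c,K)$ be the set of solutions with
$$E(g,\psi)=c,\qquad \operatorname{diam}(M,g)\le D,\qquad \Delta R\le KR .$$

We say that pairs $(h_k,\psi_k)$ on $M$ *converge smoothly* to a pair $(h,\psi)$ on a spin manifold $U$ if there are open sets $U_k$ exhausting $U$ and smooth embeddings $F_k:U_k\to M$ such that $F_k^*(h_k,\psi_k)\to(h,\psi)$ in every $C^{\ell,\alpha}$ on compact sets. Spinors for different metrics are compared as in [BG]; see the proof of Lemma 3.

**Theorem.** *Every sequence $(g_k,\psi_k)$ in $\mathcal E$ has a subsequence with the following properties.*

*If $n=3$, it converges in every $C^{\ell,\alpha}(M)$, after pulling back by diffeomorphisms, to an element of $\mathcal E$.*

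*If $n=4$, then $(M,g_k)$ converges in the Gromov–Hausdorff sense to a compact orbifold $(M_\infty,g_\infty)$ with a finite set $S=\{p_1,\dots,p_N\}$ of orbifold singularities, and:*

**(a)** *There are smooth embeddings $F_k:M_\infty\setminus S\to M$ such that $F_k^*(g_k,\psi_k)$ converges in every $C^{\ell,\alpha}$ on compact sets to a solution $(g_\infty,\psi_\infty)$ of (1). The spinor $\psi_\infty$ has no zeros.*

**(b)** *For each $i$ there are points $x_k^i\to p_i$ and numbers $r_k^i\to\infty$ such that $(M,r_k^ig_k,\psi_k,x_k^i)$ converges, smoothly and in the pointed Gromov–Hausdorff sense, to a limit $(Y_i,\bar g_i,\bar\psi_i,\bar x_i)$. The manifold $(Y_i,\bar g_i)$ is complete, Ricci-flat and not flat. The spinor $\bar\psi_i$ is parallel and nonzero.*

**(c)**
$$\liminf_{k\to\infty}\int_M|\mathrm{Rm}_{g_k}|^2\,dv_{g_k}\ \ge\ \int_{M_\infty}|\mathrm{Rm}_{g_\infty}|^2\,dv_{g_\infty}+\sum_{i=1}^N\int_{Y_i}|\mathrm{Rm}_{\bar g_i}|^2\,dv_{\bar g_i}.$$

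### Previous work

This is Theorem 1.1 of Maalaoui and Martino [MM], with two added conclusions: $\psi_\infty$ has no zeros, and $\bar\psi_i\neq0$. Their theorem is modelled on the compactness theory for Einstein metrics [A1, BKN, N] and is surveyed in [Ma]. I know of no proof other than theirs.

They first bound $\psi$, $\nabla\psi$ and $\mathrm{Ric}$. They then use Anderson's orbifold theorem [A2], a bootstrap in harmonic coordinates, and two substantial further arguments.

1. **An ε-regularity theorem** (Propositions 3.3 and 3.5 of [MM]), which takes up most of their proof. It needs a bound on the Sobolev constant, equations for $\Delta\mathrm{Rm}$, $\Delta T$ and $\Delta\nabla T$, repeated Calderón–Zygmund estimates, and a Moser-type lemma from [BKN].
2. **An analysis of each bubble at infinity**, to show that its spinor is parallel. It needs the ALE structure of the bubble, the asymptotics of harmonic spinors [KN], and the vanishing of the mass [BKN].

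### What is new

The proof below needs neither argument. Rescale $g$ to $rg$ with $r\ge1$, keeping the length of $\psi$ fixed.

- The coupling constant in (1) becomes $r^{-1/2}\le1$, so the bootstrap is uniform over all small scales. It therefore bounds $\nabla\mathrm{Rm}$ on every bubble, and this forces each bubble to carry a definite amount of $\int|\mathrm{Rm}|^2$. This replaces argument 1.
- The bound $|\nabla\psi|\le C$ becomes $|\nabla\psi|\le Cr^{-1/2}$. This replaces argument 2.

The only integral curvature estimate we need comes from the Chern–Gauss–Bonnet formula. Like [MM], we cite Anderson's theorem. We use it only in the last step, to describe the limit space near finitely many points. Finiteness of $S$, smooth convergence off $S$, and statements (b) and (c) are proved without it.

No result of [MM] is assumed. The upper bounds in Lemma 1 are theirs and are reproved here. The individual techniques are classical: harmonic coordinates [DK], point selection as in [CS], and counting bubbles by their energy as in [A1, A2].

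## 2. Standard tools

We use the Schrödinger–Lichnerowicz and Chern–Gauss–Bonnet formulas, Bishop–Gromov comparison with its equality case, and Gromov's precompactness theorem. We also use the following four facts, none of which involves spinors. Fix $\alpha\in(0,1)$.

**(H) Harmonic coordinates** [JK]. Suppose $h$ is complete and $|\mathrm{Rm}_h|\le4$ on $B(x,1)$. Then there is a local diffeomorphism $\phi$, defined on a Euclidean ball of radius $\rho(n)$ about $0$, with $\phi(0)=x$ and the following properties. The Euclidean coordinates are harmonic for $\phi^*h$, and $\phi^*h$ and its inverse are bounded in $C^{1,\alpha}$ by $C(n,\alpha)$. No injectivity radius bound is needed, because one applies [JK] to $\exp_x^*h$.

**(S) Schauder estimates** [DN]. Let $P$ be a uniformly elliptic linear system of order $s\in\{1,2\}$ on a ball $B$, with coefficients bounded in $C^{m,\alpha}$, $m\ge0$. For $B'\Subset B$,
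$$\|u\|_{C^{m+s,\alpha}(B')}\le C\big(\|Pu\|_{C^{m,\alpha}(B)}+\|u\|_{C^0(B)}\big).$$

**(CG) Local Cheeger–Gromov compactness** (see [P, Ch. 11] and [MT, Ch. 5]). Let $(M,h_k,x_k)\to(X,x)$ in the pointed Gromov–Hausdorff sense, and let $U\subset X$ be open. Suppose that for each $q\in U$ there are $q_k\to q$ and $\rho>0$ such that, uniformly in $k$, the volume of $B(q_k,\rho)$ is bounded below and each $|\nabla^j\mathrm{Rm}|$ is bounded on this ball. Then $U$ is a smooth Riemannian manifold $(U,h)$. Along a subsequence there are embeddings $F_k$ of an exhaustion of $U$ into $M$, with $F_k(q)\to q$ locally uniformly and $F_k^*h_k\to h$ in $C^\infty_{\rm loc}$.

**(A) Orbifold structure** [A2, Theorem 2.6]. Consider closed connected 4-manifolds with $|\mathrm{Ric}|$, the diameter and $\int|\mathrm{Rm}|^2$ bounded above, and the volume bounded below. Any Gromov–Hausdorff limit of such manifolds is a compact orbifold with isolated singularities. That is, each point has a neighbourhood $B^4/\Gamma$, where $\Gamma\subset O(4)$ is finite and acts freely off the origin. The chart is a $C^1$ local diffeomorphism off the origin, and the metric lifts to a continuous Riemannian metric on $B^4$. This is also the meaning of "orbifold" in [MM].

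## 3. Four lemmas

Unless stated otherwise, constants depend only on $M,\lambda,D,c,K$.

**Lemma 1 (a priori bounds).** *Every solution of (1) on $M$ satisfies $|\psi|^2\le4(n-2)\lambda$. If $(g,\psi)\in\mathcal E$, then also*
$$|\psi|\ge C^{-1},\qquad |\nabla\psi|+|\mathrm{Ric}|\le C,\qquad \int_M|\mathrm{Rm}|^2\le C,$$
*and $\operatorname{vol}B(x,s)\ge C^{-1}s^n$ for all $x\in M$ and $s\le1$.*

*Proof.* Taking the trace in (1) gives $R=\frac{\lambda}{n-2}|\psi|^2$. The formula $\mathcal D^2=\nabla^*\nabla+R/4$ gives
$$\tfrac12\Delta|\psi|^2=|\nabla\psi|^2+\big(\tfrac14R-\lambda^2\big)|\psi|^2. \tag{2}$$
At a positive maximum of $|\psi|^2$, which is also a maximum of $R$, this forces $R\le4\lambda^2$. Hence $0\le R\le4\lambda^2$ and $|\psi|^2\le4(n-2)\lambda$ everywhere.

Now let $(g,\psi)\in\mathcal E$. The condition $\Delta R\le KR$ says that $\Delta|\psi|^2\le K|\psi|^2$. So (2) gives
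$$|\nabla\psi|\le L|\psi|,\qquad L^2=\lambda^2+K/2. \tag{3}$$
Thus $\nabla\psi$ is bounded, and by (1) so is $\mathrm{Ric}$.

The Dirac equation gives $c=\int_MR\le4\lambda^2\operatorname{vol}M$. Together with the diameter bound, Bishop–Gromov comparison now yields the lower bound for the volume of balls, and also $\operatorname{vol}M\le C$.

If $n=3$, then $|\mathrm{Rm}|\le C|\mathrm{Ric}|$. If $n=4$, then
$$\int_M|\mathrm{Rm}|^2=32\pi^2\chi(M)+\int_M\big(4|\mathrm{Ric}|^2-R^2\big).$$
In both cases $\int_M|\mathrm{Rm}|^2\le C$.

Finally, $c=\frac\lambda{n-2}\int_M|\psi|^2$ gives $\max|\psi|\ge C^{-1}$. By (3), $\big|d|\psi|^2\big|\le2L|\psi|^2$. Gronwall's inequality along minimizing geodesics gives $\min|\psi|\ge e^{-LD}\max|\psi|$. ∎

**Rescaling.** Let $h=rg$ with $r\ge1$ constant, and identify the spinor bundles of $g$ and $h$ isometrically. The connection is unchanged, and Clifford multiplication by a fixed vector is multiplied by $r^{1/2}$. Hence $T^{h,\psi}=r^{1/2}T^{g,\psi}$, and (1) becomes
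$$\mathcal D_h\psi=r^{-1/2}\lambda\psi,\qquad \mathrm{Ric}_h=r^{-1/2}\,T^{h,\psi}+\frac{\lambda|\psi|^2}{2(n-2)r}\,h. \tag{4}$$

**Lemma 2 (regularity at every scale).** *Let $(g,\psi)$ solve (1) on $M$, and let $h=rg$ with $r\ge1$. If $|\mathrm{Rm}_h|\le4$ on $B_h(x,1)$, then for all $j\geq 0$*
$$|\nabla^j\mathrm{Rm}_h|_h(x)+|\nabla^j\psi|_h(x)\le C_j,$$
*where $C_j\geq1$ depends only on $j,n,\lambda$.*

*Proof.* Pull everything back by the map $\phi$ of (H). Trivialize the spinor bundle by a lift of the Gram–Schmidt frame of the coordinate fields. Clifford multiplication is then given by smooth functions of $(h_{ab})$, and the spin connection coefficients by smooth functions of $(h_{ab},\partial h_{ab})$.

Suppose that $h$ is bounded in $C^{m,\alpha}$ on a ball about $0$. By (H) this holds for $m=1$.

The first equation in (4) is a uniformly elliptic first-order linear system with coefficients bounded in $C^{m-1,\alpha}$. Since $|\psi|^2\le4(n-2)\lambda$, (S) bounds $\psi$ in $C^{m,\alpha}$ on a smaller ball. The second equation in (4) then bounds $\mathrm{Ric}_h$ in $C^{m-1,\alpha}$. In harmonic coordinates,
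$$(\mathrm{Ric}_h)_{ij}=-\tfrac12h^{ab}\partial_a\partial_bh_{ij}+Q_{ij}(h,\partial h)$$
with $Q$ smooth. So (S) bounds $h$ in $C^{m+1,\alpha}$ on a still smaller ball.

Induction on $m$ proves the lemma. The bounds do not depend on $r$, because $r^{-1/2}\le1$. ∎

**Lemma 3 (convergence).** *Let $(g_k,\psi_k)\in\mathcal E$ and $h_k=r_kg_k$ with $r_k\ge1$. Suppose that $(M,h_k,x_k)\to(X,x)$ in the pointed Gromov–Hausdorff sense. Let $U\subset X$ be open, and suppose that for each $q\in U$ there are $q_k\to q$ and $\rho>0$ with*
$$\limsup_{k\to\infty}\ \sup_{B_{h_k}(q_k,\rho)}|\mathrm{Rm}_{h_k}|<\infty. \tag{5}$$
*Then a subsequence of $(h_k,\psi_k)$ converges smoothly to a pair $(h,\psi)$ on $U$.*

*Proof.* Given $q$, apply Lemma 2 to a large fixed multiple of $h_k$. This bounds all covariant derivatives of $\mathrm{Rm}_{h_k}$ and $\psi_k$ on $B(q_k,\rho/2)$. Lemma 1 bounds the volume of this ball below. So (CG) provides $h$ and $F_k$.

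Following [BG], identify $h$-orthonormal frames with $F_k^*h_k$-orthonormal frames by the positive $h$-symmetric endomorphism $b_k$ satisfying $(F_k^*h_k)(b_k\cdot,b_k\cdot)=h$. Fix a locally finite good cover of $U$ by relatively compact sets carrying $h$-orthonormal frames. The orientation and spin structure pulled back from $M$ are recorded by one sign for each set and one for each overlap. Along a diagonal subsequence every sign is eventually constant. This defines a spin structure on $U$, and on each compact set the $F_k^*\psi_k$ are eventually sections of its spinor bundle.

Since $b_k\to\mathrm{Id}$ smoothly, the spin connections converge smoothly. The bounds on $\nabla^j\psi_k$ and the Arzelà–Ascoli theorem finish the proof. ∎

**Lemma 4 (bubbles).** *Let $n=4$. There is $\varepsilon>0$ with the following property. Suppose that $(g_k,\psi_k)\in\mathcal E$ and $|\mathrm{Rm}_{g_k}|(y_k)\to\infty$. Then there are points $x_k$ with $d_{g_k}(x_k,y_k)\to0$, and numbers $r_k\to\infty$, such that a subsequence of $(M,r_kg_k,\psi_k,x_k)$ converges, smoothly and in the pointed Gromov–Hausdorff sense, to a complete limit $(Y,\bar g,\bar\psi,\bar x)$ with*
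$$\mathrm{Ric}_{\bar g}=0,\qquad\nabla\bar\psi=0,\qquad\bar\psi\ne0,\qquad\int_Y|\mathrm{Rm}_{\bar g}|^2\ge\varepsilon .$$

*Proof.* Put $s_k=|\mathrm{Rm}_{g_k}|(y_k)^{-1/4}$, so that $s_k\to0$. Let $x_k$ maximize
$$f(x)=\big(s_k-d_{g_k}(x,y_k)\big)\,|\mathrm{Rm}_{g_k}|(x)^{1/2}$$
over $M$. Set
$$r_k=|\mathrm{Rm}_{g_k}|(x_k),\qquad t_k=s_k-d_{g_k}(x_k,y_k).$$
Then $t_k\sqrt{r_k}\ge f(y_k)=1/s_k\to\infty$. In particular $0<t_k\le s_k$, so $d_{g_k}(x_k,y_k)\to0$ and $r_k\to\infty$.

On $B_{g_k}(x_k,t_k/2)$ the first factor of $f$ is at least $t_k/2$, so $|\mathrm{Rm}_{g_k}|\le4r_k$ there. For $h_k=r_kg_k$ this says
$$|\mathrm{Rm}_{h_k}|(x_k)=1,\qquad|\mathrm{Rm}_{h_k}|\le4\ \text{ on }B_{h_k}\big(x_k,\tfrac12t_k\sqrt{r_k}\big).$$
These radii tend to infinity. By Gromov's theorem a subsequence has a complete pointed limit $(Y,\bar x)$, and Lemma 3 applies with $U=Y$. By Lemma 1,
$$|\mathrm{Ric}_{h_k}|_{h_k}\le Cr_k^{-1},\qquad|\nabla\psi_k|_{h_k}\le Cr_k^{-1/2},\qquad|\psi_k|\ge C^{-1}.$$
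So $\bar g$ is Ricci-flat, and $\bar\psi$ is parallel and nonzero.

Finally, $|\mathrm{Rm}_{\bar g}|(\bar x)=1$, and $|\nabla\mathrm{Rm}_{\bar g}|\le C_1$ on $Y$ by Lemma 2. Hence $|\mathrm{Rm}_{\bar g}|\ge\frac12$ on $B(\bar x,1/(2C_1))$. By Lemma 1 this ball has volume at least $C^{-1}(2C_1)^{-4}$. Take $\varepsilon=\frac14C^{-1}(2C_1)^{-4}$. ∎

## 4. Proof of the theorem

By Lemma 1 and Gromov's theorem, we may assume that $(M,g_k)$ converges to a compact metric space $X$.

### Dimension three

Here $|\mathrm{Rm}|\le C|\mathrm{Ric}|\le C$, so Lemma 3 applies with $r_k=1$ and $U=X$. Since $X$ is closed and $M$ is connected, the embeddings $F_k:X\to M$ are diffeomorphisms. For large $k$ they all induce the same spin structure on $X$, and we identify $X$ with $M$ by one of them. The system (1) and the three conditions defining $\mathcal E$ pass to smooth limits, so the limit lies in $\mathcal E$.

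### Dimension four

**Step 1: the set $S$ and the bubbles.** Call $p\in X$ a *blow-up point* of a subsequence if, along that whole subsequence, there are $y_k\to p$ with $|\mathrm{Rm}_{g_k}|(y_k)\to\infty$. It is then a blow-up point of every further subsequence.

Suppose a subsequence has distinct blow-up points $p_1,\dots,p_N$. Apply Lemma 4 at each in turn, obtaining $x_k^i$, $r_k^i$ and $Y_i$. For any $\delta>0$, the ball $B_{g_k}(x_k^i,\delta)$ eventually contains the image of any given compact subset of $Y_i$. Since $\int|\mathrm{Rm}|^2$ is scale invariant in dimension four,
$$\liminf_{k\to\infty}\int_{B_{g_k}(x_k^i,\delta)}|\mathrm{Rm}_{g_k}|^2\ \ge\ \int_{Y_i}|\mathrm{Rm}_{\bar g_i}|^2\ \ge\ \varepsilon. \tag{6}$$
For small $\delta$ these $N$ balls are eventually disjoint, so $N\le C/\varepsilon$ by Lemma 1.

We may therefore choose a subsequence with the largest possible number of blow-up points. Let $S=\{p_1,\dots,p_N\}$ be the set of these points, and extract the bubbles $Y_i$ as above. This gives (b).

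**Step 2: convergence off $S$.** Let $q\in X\setminus S$ and $q_k\to q$. If (5), with $h_k=g_k$, failed for every $\rho>0$, then $q$ would be a blow-up point of a further subsequence. This would contradict the maximality of $N$.

So Lemma 3 gives smooth convergence on $X\setminus S$, by embeddings $F_k:U_k\to M$. The limit $(g_\infty,\psi_\infty)$ solves (1), and $|\psi_\infty|\ge C^{-1}$.

**Step 3: the curvature inequality.** Let $Z\subset X\setminus S$ be compact. For small $\delta$ and large $k$, the set $F_k(Z)$ and the balls in (6) are pairwise disjoint. Hence
$$\liminf_{k\to\infty}\int_M|\mathrm{Rm}_{g_k}|^2\ge\int_Z|\mathrm{Rm}_{g_\infty}|^2+\sum_i\int_{Y_i}|\mathrm{Rm}_{\bar g_i}|^2 .$$
Letting $Z$ exhaust $X\setminus S$ gives (c).

**Step 4: the shape of $X$ near $S$.** By Lemma 1 and (A), $M_\infty:=X$ is a compact orbifold. We check that its singular set is exactly $S$.

Let $\omega$ be the volume of the unit ball in $\mathbb R^4$. At a point $p$ with local group $\Gamma$, we have $\operatorname{vol}B(p,s)/(\omega s^4)\to1/|\Gamma|$ as $s\to0$. By Step 2, $\Gamma$ is therefore trivial at points outside $S$.

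Let $\Gamma_i$ be the group at $p_i$, and fix $t>0$. Apply Bishop–Gromov comparison to the $g_k$-balls about $x_k^i$ of radii $t/\sqrt{r_k^i}$ and $s$. Let $k\to\infty$, using Steps 1 and 2, and then let $s\to0$. This gives
$$\frac{\operatorname{vol}B_{Y_i}(\bar x_i,t)}{\omega t^4}\ \ge\ \lim_{s\to0}\frac{\operatorname{vol}B_X(p_i,s)}{\omega s^4}=\frac1{|\Gamma_i|}.$$
If $\Gamma_i$ were trivial, the equality case of Bishop's inequality would make $Y_i$ flat, contrary to (6). So each $p_i$ is an orbifold singularity.

It remains to define $F_k$ on all of $X\setminus S$. The ends of this manifold are products $(0,1)\times S^3/\Gamma_i$. They are smooth products, since a $C^1$ diffeomorphism can be smoothed. Shortening the interval factors gives, for large $k$, smooth embeddings $\theta_k:X\setminus S\to U_k$ that are eventually the identity on each compact set. Replacing $F_k$ by $F_k\circ\theta_k$ gives (a). ∎

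## 5. Two by-products

**Corollary 5.** *Every bubble $Y_i$ is hyperkähler.*

*Proof.* One of the two half-spinor components of $\bar\psi_i$ is nonzero, and it is parallel. Its stabilizer in $\mathrm{Spin}(4)=SU(2)\times SU(2)$ is one of the two factors. So the holonomy group of $Y_i$ lies in a copy of $SU(2)$. ∎

**Proposition 6.** *Let $n=3$. Every solution of (1) on $M$ satisfies $|\mathrm{Rm}|\le C(\lambda)$. Consequently, the set of solutions with $E=c$ and $\operatorname{diam}\le D$ is compact in the smooth topology modulo diffeomorphisms, with no assumption on $\Delta R$.*

*Proof.* Let $r=\max(1,\max_M|\mathrm{Rm}_g|)$. Lemma 2 applies to $rg$ at every point and gives $|\nabla\psi|_g\le C_1\sqrt r$. By (1) and the bound $|\psi|^2\le4\lambda$,
$$|\mathrm{Rm}_g|\le C|\mathrm{Ric}_g|\le C(\lambda)\sqrt r .$$
Hence $r\le\max(1,C(\lambda)^2)$.

The inequality $c\le4\lambda^2\operatorname{vol}M$ does not use $K$, so Bishop–Gromov comparison again bounds the volume of balls below. The proof of Lemma 3 and the three-dimensional argument of Section 4 now apply unchanged. The limit has $E=c>0$, so its spinor is not identically zero. ∎

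## References

- **[A1]** M. T. Anderson, *Ricci curvature bounds and Einstein metrics on compact manifolds*, J. Amer. Math. Soc. 2 (1989), 455–490.
- **[A2]** M. T. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990), 429–445. The case of a fixed 4-manifold is restated in arXiv:gr-qc/0208079, Theorem 2.6.
- **[BG]** J.-P. Bourguignon, P. Gauduchon, *Spineurs, opérateurs de Dirac et variations de métriques*, Comm. Math. Phys. 144 (1992), 581–599.
- **[BKN]** S. Bando, A. Kasue, H. Nakajima, *On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth*, Invent. Math. 97 (1989), 313–349.
- **[CS]** H. I. Choi, R. Schoen, *The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature*, Invent. Math. 81 (1985), 387–394.
- **[DK]** D. DeTurck, J. Kazdan, *Some regularity theorems in Riemannian geometry*, Ann. Sci. École Norm. Sup. 14 (1981), 249–260.
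- **[DN]** A. Douglis, L. Nirenberg, *Interior estimates for elliptic systems of partial differential equations*, Comm. Pure Appl. Math. 8 (1955), 503–538.
- **[JK]** J. Jost, H. Karcher, *Geometrische Methoden zur Gewinnung von a-priori-Schranken für harmonische Abbildungen*, Manuscripta Math. 40 (1982), 27–77.
- **[KF]** E. C. Kim, T. Friedrich, *The Einstein–Dirac equation on Riemannian spin manifolds*, J. Geom. Phys. 33 (2000), 128–172.
- **[KN]** P. Kronheimer, H. Nakajima, *Yang–Mills instantons on ALE gravitational instantons*, Math. Ann. 288 (1990), 263–307.
- **[Ma]** V. Martino, *Some results on the Dirac–Einstein equations*, Bruno Pini Math. Anal. Semin. 14(2) (2023), 229–239.
- **[MM]** A. Maalaoui, V. Martino, *Compactness of Dirac–Einstein spin manifolds and horizontal deformations*, J. Geom. Anal. 32 (2022), article 201; arXiv:2203.14163.
- **[MT]** J. Morgan, G. Tian, *Ricci Flow and the Poincaré Conjecture*, Clay Math. Monographs 3, AMS, 2007.
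- **[N]** H. Nakajima, *Hausdorff convergence of Einstein 4-manifolds*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 35 (1988), 411–424.
- **[P]** P. Petersen, *Riemannian Geometry*, 3rd ed., Springer, 2016.
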